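# Schmitt's exact sequence for spin 8-manifolds holds exactly for even forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitt's main theorem describes, in terms of framed links of 5-spheres in $S^8$, the simply connected spin 8-manifolds with no odd homology and trivial cup products on $H^2$. As stated, the theorem is false: it fails whenever the intersection form is odd. We give a short proof of it in all remaining cases, both PL and smooth, and we prove a corrected sequence for odd forms.

## 1. The result

Manifolds are oriented. Isomorphisms and codimension-zero embeddings preserve orientation.

We recall the setting of [S]. Fix $b\ge1$ and a closed 3-connected 8-manifold $X_0$, PL or smooth, with a basis of $H^4(X_0)$. Let $\gamma$ be its intersection form and $p=p_1(X_0)$. These satisfy
$$p\cdot y\equiv 2y^2 \pmod 4\qquad\text{for all }y\in H^4(X_0).\tag{1}$$

A *based manifold* is a closed simply connected spin 8-manifold $X$ with no odd homology, together with bases $x=(x_1,\dots,x_b)$ of $H^2(X)$ and $(y_j)$ of $H^4(X)$. Let $\mathfrak J$ be the set of based isomorphism classes, in the category of $X_0$, with invariants $(\gamma,p)$. Let $\delta_X\colon S^2H^2(X)\to H^4(X)$ be the cup product.

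Let $FL_b$ be the set of isotopy classes of smooth embeddings $\bigsqcup_b S^5\times D^3\to S^8$, called *links*. Surgery on a link $l$ gives a based manifold $X(l)$ with $H^4=0$. The trivial link $0$ gives $X(0)=\#_b(S^2\times S^6)$.

In the PL case put $\vartheta=0$. In the smooth case put $\vartheta=0$ if adding the exotic 8-sphere does not change the based diffeomorphism class of $X_0$, and $\vartheta=\Theta_8=\mathbb Z/2$ otherwise. (The appendix shows that the word "based" can be dropped here, as it is in [S].) Define
$$K\colon FL_b\times\vartheta\to\mathfrak J,\qquad K(l,\Sigma)=[X(l)\#X_0\#\Sigma].$$
Schmitt's Theorem 2.4 asserts that
$$0\to FL_b\times\vartheta\xrightarrow{K}\mathfrak J\xrightarrow{\delta}\operatorname{Hom}(S^2\mathbb Z^b,\mathbb Z^{\operatorname{rk}\gamma})\tag{2}$$
is always an exact sequence of pointed sets.

Let $V=\bigvee_b S^2$. Let $P\supset V$ be a complex of finite type obtained by attaching cells of dimension at least 5 so that $\pi_i(P)=0$ for $i\ge4$. Put
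$$I=\ker\big(\widetilde\Omega_8^{\rm String}(P)\to\widetilde\Omega_8^{\rm Spin}(P)\big).$$

**Theorem.** *The following hold for every $b\geq1$, in both categories.*

* **(A)** *The image of $K$ is $\{[X]:\delta_X=0\}$.*
* **(B)** *If $\gamma$ is even, then $K$ is injective. Hence (2) is exact.*
* **(C)** *If $\gamma$ is odd, then $K(l,0)=K(0,0)$ for some $l\ne0$. Hence (2) is not exact.*
* **(D)** *There is a pointed bijection $\tau\colon FL_b\to\widetilde\Omega_8^{\rm String}(P)$, and $I$ is a nonzero finite group with $2I=0$. If $\gamma$ is odd, then*
$$K(l,\Sigma)=K(l',\Sigma')\iff \Sigma=\Sigma'\ \text{ and }\ \tau(l)-\tau(l')\in I.$$

For odd $\gamma$, therefore, (2) becomes exact when $I$ is inserted before $FL_b\times\vartheta$.

### Previous work

Wall [W] treated the case $b=0$. Schmitt's argument for (2) uses minimal handle decompositions, a classification of links of 3-spheres in $\#_b(S^2\times S^5)$, and a comparison of PL and smooth link groups. The last paragraph of [S, §4.3] asserts that an isomorphism between two of the connected sums above can be chosen to respect the summands. Section 4 shows that this is false.

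Nagy's thesis [N1] treats smooth simply connected 8-manifolds with no odd homology in general. It identifies their extended inertia groups with kernels of bordism maps. This uses a case of Crowley's Q-form conjecture, which Nagy proves by developing a new surgery obstruction theory [N2]. I rely on the accounts of the thesis in [N2, §9] and [SZ, §7]. The bordism description in Section 5 belongs to that framework, and there I claim only the proof as new.

### What is new

The new result is that the parity of $\gamma$ decides whether (2) is exact. I have not found this in the literature, although I cannot exclude that it can be extracted from [N1].

The proof treats both categories together. It needs no classification of links in $\#_b(S^2\times S^5)$, no PL link groups and no surgery obstruction theory. An elementary embedding argument, Lemma 2, replaces the Q-form theorem. Parts (A) and (C), and part (B) for $p=0$, use no bordism theory. The rest requires one short computation, Proposition 7. No lemma of [S] or [N1] is assumed.

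## 2. Conventions and standard tools

A *block* is a compact smooth 3-connected 8-manifold whose boundary is empty or a homotopy sphere. Write $\lambda=p_1/2$ for the spin characteristic class. Rank 5 vector bundles over $S^4$ are classified by $\lambda\in\mathbb Z$.

For a block $M$, define $d(M)\ge0$ by $\lambda(\pi_4M)=d(M)\mathbb Z$. Every value occurs for a closed block, namely an $S^4$-bundle over $S^4$.

We use general position, the disc theorem, smooth regular neighbourhoods, handle trading and the relative h-cobordism theorem. We also use the following.

**Wall's theorem** [W]. A block with nonempty boundary is $D^8$ with 4-handles attached. For two such blocks, every isomorphism on $H^4$ preserving the intersection form and $p_1$ is induced by a diffeomorphism.

**Smoothing theory** [HM]. For a based manifold $X$, or for $X_0$, write $X^\circ$ for the complement of an open disc. It has the homotopy type of a complex of dimension at most 6, and $PL/O$ is 6-connected. So $X^\circ$ is smoothable, and every PL isomorphism between two such smooth manifolds is homotopic to a diffeomorphism. By coning, $X$ and $X'$ are based PL isomorphic if and only if $X^\circ$ and $X'^\circ$ are based diffeomorphic. We always regard $X^\circ$ as smooth.

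**Surgery below the middle dimension** [K, §3]. Let $B$ be a simply connected space of finite type with a stable vector bundle. A compact $B$-manifold of dimension 8 or 9 can be changed by interior surgeries over $B$ so that its map to $B$ is 4-connected.

By (1) and unimodularity,
$$\gamma\text{ is even}\iff d(X_0^\circ)\text{ is even}.\tag{3}$$

## 3. The geometry

Place a link $l$ in a disc in the interior of a block $M$. Surgery on it gives $X(l)\#M$. Write $l\sim_M l'$ if the two links become isotopic in $M$.

To prove $l\sim_Ml'$, it suffices to find a diffeomorphism from $M$ to any block $M'$ that carries $l$ to $l'$. Indeed, pull back the disc containing $l'$ and apply the disc theorem in $M$.

The idea of the first lemma is from [S, §4.3].

**Lemma 1.** *Let $M$ and $M'$ be blocks.*

*(a) Suppose a diffeomorphism $X(l)\#M\to X(l')\#M'$ preserves the basis $x$. Then $l\sim_Ml'$, and some diffeomorphism $M\to M'$ induces the same map on $H^4$.*

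*(b) If $l\sim_Ml'$, then $X(l)\#M$ and $X(l')\#M$ are based diffeomorphic.*

*Proof.* The surgery inserts $b$ copies of $D^6\times S^2$, whose cores represent the basis of $\pi_2=H_2$ dual to $x$. Homotopic systems of 2-spheres in an 8-manifold are isotopic, and $\pi_2SO(6)=0$. So the diffeomorphism in (a) can be isotoped to match these copies.

Undoing the surgeries gives a diffeomorphism $M\to M'$ carrying $l$ to $l'$. The map on $H^4$ is unchanged, because in both cases it can be read off on the link exteriors. Part (b) is isotopy extension. ∎

The next lemma moves an isotopy from one block to another. A similar idea is used for local knots in 3-manifolds in [NOPP].

**Lemma 2.** *If $l\sim_{M'}l'$ and $d(M')\in d(M)\mathbb Z$, then $l\sim_Ml'$.*

*Proof.* After shrinking the tubes, the isotopy misses a small disc. So we may assume $\partial M'\ne\emptyset$. The track of the isotopy is a concordance from $l$ to $l'$ in $H=M'\times[0,1]$.

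The manifold $H$ is $D^9$ with 4-handles attached. Any collection of disjoint 3-spheres in $S^8$ is unknotted and unlinked. Hence $H$ is a boundary connected sum of $D^5$-bundles over $S^4$, each with $\lambda\in d(M)\mathbb Z$.

By general position, choose disjoint embedded 4-spheres in the interior of $M\times[0,1]$ with these same values of $\lambda$. Joining their tubular neighbourhoods by tubes embeds $H$ there, with connected complement.

The ends of the concordance lie in two 8-discs in $\partial H$. Join these discs to the chosen discs in $M\times0$ and $M\times1$ by disjoint tubes $D^8\times[0,1]$ outside $H$. Extend the concordance as a product along the tubes. This gives a concordance
$$\textstyle\bigsqcup_b S^5\times D^3\times[0,1]\hookrightarrow M\times[0,1]$$
from $l$ to $l'$.

Its exterior, and both ends of the exterior, are simply connected because the cores have codimension 3. By Mayer–Vietoris the exterior is a relative h-cobordism. A product structure extending the given one on its sides yields a diffeomorphism of $M$ carrying $l$ to $l'$. ∎

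Thus $\sim_M$ depends only on $d=d(M)$, and we denote it by $\sim_d$. Taking $M=S^8$ shows that $\sim_0$ is equality.

**Corollary 3.** *Let $d=d(X_0^\circ)$. Then $K(l,\Sigma)=K(l',\Sigma')$ if and only if $\Sigma=\Sigma'$ and $l\sim_dl'$.*

*Proof.* In the PL case, apply smoothing theory and Lemma 1 with $M=M'=X_0^\circ$. In the smooth case, apply Lemma 1 with $M=X_0\#\Sigma$ and $M'=X_0\#\Sigma'$, and use the definition of $\vartheta$. ∎

In particular, $K$ is injective when $p=0$. We now turn to its image.

**Lemma 4.** *A based manifold $X$ with $\delta_X=0$ is homotopy equivalent to a complex with only even cells and with 4-skeleton $V\vee\bigvee S^4$.*

*Proof.* A minimal cell structure has only even cells, and we may identify its 2-skeleton with $V$ using $x$. The classes $x_i$ define a map $X\to C=(\mathbb{CP}^\infty)^b$ that is the identity on $V$. The homotopy sequence and the relative Hurewicz theorem give
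$$\pi_3(V)\cong\pi_4(C,V)\cong H_4(C).$$
Under this isomorphism, the attaching map of a 4-cell corresponds to the image of that cell in $H_4(C)$. This image is zero because all products $x_ix_j$ vanish. ∎

So there is a map $g\colon\bigvee S^4\to X^\circ$ inducing an isomorphism on $H_4$.

**Lemma 5.** *For every such $g$ there are a link $l$, a block $M$, and a diffeomorphism $X^\circ\cong X(l)\#M$ preserving $x$, under which $g$ is homotopic into the second summand.*

*Proof.* Put $g$ in general position, so that it has only finitely many double points. Join the two preimages of each double point by an arc in $\bigvee S^4$, with the arcs disjoint except at the wedge point. Their images are loops. Span these loops by embedded 2-discs whose interiors miss each other and the image of $g$.

The union $Z$ of these discs with the image of $g$ is a 4-complex, and $g\colon\bigvee S^4\to Z$ is a homotopy equivalence. Represent the basis dual to $x$ by disjoint 2-spheres missing $Z$. They have trivial normal bundles because $X$ is spin.

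Surgery on these spheres kills $H_2$ and leaves $\pi_1$, $H_3$ and $H_4$ unchanged. The result is a block $M$. It contains $b$ framed 5-spheres on which surgery recovers $X^\circ$. It also contains a regular neighbourhood $T$ of $Z$, disjoint from them.

The inclusion $T\subset M$ is a homotopy equivalence, and $Z$ has codimension at least 4. So $M\setminus\operatorname{int}T$ is a simply connected h-cobordism, hence diffeomorphic to $\partial M\times[0,1]$.

By general position the 5-spheres miss an arc $\mathrm{pt}\times[0,1]$. They therefore lie in
$$(\partial M\setminus \mathrm{pt})\times(0,1)\cong\mathbb R^8,$$
and so in a disc disjoint from $T$. This gives the link $l$. ∎

**Proof of (A).** Every manifold in the image of $K$ has $\delta=0$, since $H^4(X(l))=0$.

Conversely, let $[X]\in\mathfrak J$ have $\delta_X=0$. The block $M$ of Lemma 5 has invariants $(\gamma,p)$, so Wall's theorem gives a based diffeomorphism $X^\circ\cong X(l)\#X_0^\circ$. Now replace the missing disc. In the PL case $X\cong X(l)\#X_0$. In the smooth case $X\cong X(l)\#X_0\#\Sigma$ for some $\Sigma\in\Theta_8$, and $\Sigma$ can be omitted if $\vartheta=0$. ∎

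## 4. The counterexample

The splitting in Lemma 5 depends on $g$. We change $g$ by the nonzero element $\eta^2=\eta_2\eta_3$ of $\pi_4(S^2)=\mathbb Z/2$. Two facts are needed.

**(i)** *If $\omega\in\pi_7(S^4)$ has odd Hopf invariant, then $\eta^2\circ\omega\ne0$.*

Indeed, $\pi_7(S^4)=\mathbb Z\nu_4\oplus\Sigma\pi_6(S^3)$, where $\nu_4$ has Hopf invariant one. Composition with $\eta_3$ kills the second summand and sends $\nu_4$ to the generator of $\pi_7(S^3)=\mathbb Z/2$ [T, Lemma 5.7, Proposition 5.8, (5.9)]. Composition with $\eta_2$ is an isomorphism $\pi_7(S^3)\to\pi_7(S^2)$.

**(ii)** *The Whitehead product $[\iota_2,c]$ vanishes for every $c\in\pi_6(S^2)$.*

Indeed, lift $c$ to a based map $\tilde c\colon S^6\to SO(3)$. Then $(v,w)\mapsto\tilde c(w)v$ extends $\iota_2\vee c$ over $S^2\times S^6$.

**Proof of (C).** Since $\gamma$ is odd, some basis element has odd square, say $y_1$. Let $X=X(0)\#X_0$. Then $X^\circ$ is homotopy equivalent to a wedge of 2-spheres $a_i$, 6-spheres $c_i$, and 4-spheres $e_j$ dual to the $y_j$. The top cell of $X$ is attached by
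$$\varphi=\sum_i\pm[a_i,c_i]+\omega,$$
where $\omega\in\pi_7(\bigvee S^4)$ is the attaching map for $X_0$. The projection $\omega_1\in\pi_7(S^4)$ of $\omega$ to the first sphere has Hopf invariant $\pm y_1^2$, which is odd.

Apply Lemma 5 to the map $g$ with components
$$g_1=e_1+a_1\circ\eta^2,\qquad g_j=e_j\quad(j>1).$$
We obtain $X(0)\#X_0^\circ\cong X(l)\#M$. By Lemma 1(a) and Corollary 3, $K(l,0)=K(0,0)$. Collapsing the second summand gives a map $X\to X(l)$ that preserves $x$ and kills every $g_j$.

Suppose $l=0$. Compose this map with $X(0)\to S^2\times S^6\to S^2$, using the first summand of $X(0)$. The resulting map $f\colon X\to S^2$ satisfies
$$fa_1=\iota_2,\qquad fa_i=0\ \ (i>1),\qquad fe_1=\eta^2,\qquad fe_j=0\ \ (j>1).$$
Since $f$ is defined on the top cell, (i) and (ii) give
$$0=f\varphi=\pm[\iota_2,fc_1]+\eta^2\circ\omega_1\ne0.$$
This contradiction shows that $l\neq0$. ∎

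For example, take $b=1$ and $X_0=\mathbb{HP}^2$. The proof produces a smooth manifold $N=X(l)$ with
$$N\#\mathbb{HP}^2\cong(S^2\times S^6)\#\mathbb{HP}^2$$
such that no map $N\to S^2$ is an isomorphism on $H_2$. So $N$ is not even homotopy equivalent to $S^2\times S^6$.

## 5. The relation $\sim_d$ is bordism

For $d\ge0$, let $B_d$ be the homotopy fibre of
$$\lambda \bmod d\colon B\mathrm{Spin}\to K(\mathbb Z/d,4),$$
where $\mathbb Z/0=\mathbb Z$. It is 3-connected, with $B_0=B\mathrm{String}$ and $B_1=B\mathrm{Spin}$. Write $\Omega^d_*$ for $B_d$-bordism and put
$$I_d=\ker\big(\widetilde\Omega^0_8(P)\to\widetilde\Omega^d_8(P)\big).$$
Thus $I_0=0$ and $I_1=I$.

Let $X$ be a smooth based manifold with $\delta_X=0$ and $\lambda(X)\in dH^4(X)$. It has a unique $B_d$-structure, since it is simply connected and $H^3(X;\mathbb Z/d)=0$. By Lemma 4, the inclusion $V\subset P$ extends to a map $X\to P$, uniquely up to homotopy. This map is an isomorphism on $\pi_i$ for $i\le3$. So $[X]\in\Omega_8^d(P)$ is an invariant of $(X,x)$.

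The manifold $X(l)$ bounds $D^9$ with 6-handles attached, which is 5-connected and hence string. We may therefore define
$$\tau(l)=[X(l)]\in\widetilde\Omega_8^0(P).$$
We have $\tau(0)=0$, because $X(0)$ bounds $\natural_b(S^2\times D^7)\simeq V$.

**Proposition 6.** *We have $l\sim_dl'$ if and only if $\tau(l)-\tau(l')\in I_d$. Moreover, $\tau$ is bijective.*

*Proof.* Suppose $l\sim_dl'$. Choose a closed block $M$ with $d(M)=d$. By Lemma 1(b), $[X(l)]+[M]=[X(l')]+[M]$ in $\Omega_8^d(P)$. Hence $\tau(l)-\tau(l')\in I_d$.

For the converse we use the handle argument familiar from stable classification [K]. Take a bordism $W$ from $X(l)$ to $X(l')$ over $P\times B_d$, and make $W\to P\times B_d$ 4-connected. Both boundary inclusions are then isomorphisms on $\pi_i$ for $i\le3$. Trading handles from both ends leaves only handles of index 4 and 5.

The attaching 3-spheres of the 4-handles are null-homotopic in $W$, hence in $X(l)$. By general position they form an unlink in a disc. So the level between the 4-handles and the 5-handles is $X(l)\#E$, where $E$ is a connected sum of $S^4$-bundles over $S^4$. Seen from the other end, the same level is $X(l')\#E'$.

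The two bases $x$ agree, since both are restricted from $W$. Also $d(E)\in d\mathbb Z$, since $W$ is a $B_d$-manifold. Lemma 1(a) gives $l\sim_El'$, and Lemma 2 gives $l\sim_dl'$.

The case $d=0$ shows that $\tau$ is injective. For surjectivity, represent a class in $\widetilde\Omega_8^0(P)$ by a 4-connected map $X\to P\times B_0$. Since $P$ has no cells of dimension 3 or 4, we have $H_3(X)=0$ and $\delta_X=0$. By duality, $X$ has no odd homology.

Lemma 5 now gives $X\cong X(l)\#M$ for a closed block $M$. Thus $[X]=\tau(l)+[M]$ with $[M]\in\Omega_8^0(\mathrm{pt})$. Both $[X]$ and $\tau(l)$ are reduced classes, so $[M]=0$. ∎

## 6. Where parity enters

**Proposition 7.** *If $d$ is even, then $I_d=0$. If $d$ is odd, then $I_d=I$. Moreover, $2I=0$.*

*Proof.* Assume $d\ge1$. Let $\nu$ generate $\pi_3^s=\mathbb Z/24$. We use the following standard facts (see [T] for the homotopy groups).

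* The stable $J$-homomorphism is onto $\pi_3^s$, and $2\nu^2=0$.
* The image of $\pi_6(S^3)\to\pi_3^s$ is $2\pi_3^s$.
* $\Omega_5^{\rm String}=\pi_5^s=0$.
* $H_q(K(\mathbb Z,4))=\mathbb Z,\,0,\,\mathbb Z/2,\,0$ for $q=4,5,6,7$.

Let $h$ be the cofibre of the map of Thom spectra $MB_0\to MB_d$. Then $I_d$ is the image of the boundary map
$$\partial\colon\tilde h_9(P)\to\widetilde\Omega^0_8(P).$$

*Step 1: the coefficients of $h$.* There is a fibration $B_0\to B_d\to K(\mathbb Z,4)$ with 7-connected fibre. By the Thom isomorphism, $h$ is 3-connected, with homology $\mathbb Z,0,\mathbb Z/2,0$ in degrees $4,5,6,7$. Since $w_1=w_2=0$, the operation $Sq^2$ is nonzero on its bottom class.

Let $u\colon S^4\to h$ generate $h_4$, and let $F$ be its cofibre. Then $F$ is 5-connected and $\pi_6F=\mathbb Z/2$. Since $H_7F=0$, we have $\pi_7F=\pi_6F\cdot\eta$.

The boundary map $\pi_6F\to\pi_1^s$ is an isomorphism, as $Sq^2$ detects $\eta$. Since $\eta^2\ne0$, so is $\pi_7F\to\pi_2^s$. The exact sequence of $S^4\to h\to F$ gives
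$$h_5=h_6=0,\qquad h_7=\langle u\nu\rangle.$$

The class $u$ is represented by $D^4$ with its boundary framing twisted by $d\in\pi_3SO$. So $\partial u=d\nu$ for a suitable choice of $\nu$. Consequently, for a $(k-1)$-connected space $Y$ with $k\ge2$,
$$\tilde h_{k+4}(Y)\cong\pi_k(Y),\quad\text{and }\partial\text{ sends }y\in\pi_k(Y)\text{ to }\pm d\,y\nu.\tag{4}$$

*Step 2: reduction to one space.* Let $A=K(\mathbb Z,3)=S^3\cup_\eta e^5\cup\cdots$ and $Q=S^2\times A$. Then $Q$ is obtained from $R=S^2\vee S^3$ by attaching cells of dimension at least 5. Its two 5-cells are attached by $[\iota_2,\iota_3]$ and $\iota_3\eta$.

Let $a_i\colon S^2\to V$ be one of the inclusions, and let $\beta\in\pi_3(V)$. The map $a_i\vee\beta$ extends to a map $(Q,R)\to(P,V)$, because $\pi_k(P)=0$ for $k\ge4$. We claim that the images of $\tilde h_9(Q)$ under these maps generate $\tilde h_9(P)$.

Both pairs are 4-connected, so $h_9$ of each pair is its $\pi_5$. We get a commutative diagram with exact rows:
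$$\begin{array}{ccccccc}
&&\tilde h_9(Q)&\to&\pi_5(Q,R)&\to&\tilde h_8(R)=h_6\oplus h_5=0\\
&&\downarrow&&\downarrow\\
\tilde h_9(V)&\to&\tilde h_9(P)&\to&\pi_5(P,V)\cong\pi_4(V).
\end{array}$$
The two 5-cells map to $[a_i,\beta]$ and $\beta\eta$. By Hilton's theorem [H], elements of these two forms generate $\pi_4(V)$. The image of $\tilde h_9(V)=\bigoplus_i\tilde h_9(S^2)$ is also covered, since each $a_i$ factors through $Q$. This proves the claim.

*Step 3: the image of $\partial$ for $Q$.* Stably, $Q\simeq S^2\vee\Sigma^2A\vee A$. We take the three summands in turn.

* For $S^2$, we have $\tilde h_9(S^2)=h_7$. The image is generated by $d\nu^2$, and $2\nu^2=0$.
* For $\Sigma^2A$, we have $\tilde h_9(\Sigma^2A)=\tilde h_7(A)$. By (4) the image is generated by $d\,\iota_3\nu$. Here $2\iota_3\nu=0$, because $2\nu$ comes from $\pi_6(S^3)$ and $\pi_6(A)=0$.
* For $A$, the map $\widetilde\Omega^0_8(A)\to\widetilde\Omega^0_8(A/S^3)$ is injective, because $\widetilde\Omega^0_8(S^3)=\Omega^0_5=0$. The space $A/S^3$ is 4-connected, and its $\pi_5$ is generated by an element $\kappa$ of order 2. By (4) the image embeds in the group generated by $d\,\kappa\nu$.

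In each case the image is killed by 2, and it vanishes if $d$ is even. By Step 2 the same holds for $I_d$.

*Step 4: odd $d$.* Clearly $I_d\subset I_1$. The fibre $K(\mathbb Z/d,3)$ of $B_d\to B_1$ is 2-locally acyclic. Hence $\widetilde\Omega_8^d(P)\to\widetilde\Omega_8^1(P)$ is a 2-local isomorphism, and its kernel has no 2-torsion. The group $I_1$ maps into this kernel and is killed by 2. So it maps to zero, and $I_1\subset I_d$. ∎

**Proof of (B) and (D).** Let $d=d(X_0^\circ)$. By Corollary 3 and Proposition 6, $\tau$ is a bijection and
$$K(l,\Sigma)=K(l',\Sigma')\iff\Sigma=\Sigma'\ \text{ and }\ \tau(l)-\tau(l')\in I_d.$$
By (3) and Proposition 7, $I_d=0$ for even $\gamma$ and $I_d=I$ for odd $\gamma$. The group $I$ is finitely generated and killed by 2, so it is finite. It is nonzero by (C), applied to $X_0=\mathbb{HP}^2$. ∎

## Appendix: the definition of $\vartheta$

The proof of the Theorem is complete. This appendix only checks that our $\vartheta$ agrees with Schmitt's.

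**Claim.** *If $X_0$ is smooth and $X_0\#\Sigma\cong X_0$, then some such diffeomorphism induces the identity on $H_4$.*

*Proof.* Put $d=d(X_0)$. By uniqueness of $B_d$-structures, $[\Sigma]=0$ in $\Omega_8^d$. So $\Sigma$ bounds a 3-connected manifold $W$ with $\lambda(H_4W)\subset d\mathbb Z$.

A nonzero torsion class $a\in H_4W$ has $\lambda(a)=0$, so we can do surgery on it. The result $W'$ has the same properties. By [KM, Lemmas 5.6 and 5.8], whose proofs do not use stable parallelizability, the fourth Betti number changes and
$$H_4W/\langle a\rangle\cong H_4W'/\langle a'\rangle$$
for some $a'$. Hence $a'$ has infinite order, and the torsion subgroup becomes smaller. We may therefore assume that $H_4W$ is free, with basis $(w_i)$.

Choose $v_i\in H_4X_0$ with $\lambda(v_i)=\lambda(w_i)$. In $U=(X_0\times[0,1])\,\natural\,W$, do surgery on disjoint spheres representing the classes $w_i-v_i$. These spheres have dual classes in $H_5W$, so removing them does not change $H_4U$. The result is thus 3-connected, with fourth homology
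$$\big(H_4X_0\oplus H_4W\big)/\langle w_i-v_i\rangle\cong H_4X_0,$$
and both ends map to this group by the identity. By duality it is an h-cobordism from $X_0$ to $X_0\#\Sigma$. It gives the required diffeomorphism. ∎
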